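\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{\mathrm{rev}}

\title{The last terms of a finite i.i.d.\ size-biased permutation:\\
a short proof of the Poisson coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pitman and Tran [\textit{Bernoulli} \textbf{21} (2015) 2484--2512] found the
joint limit law of the smallest terms of a positive i.i.d.\ sample, the last
terms of its size-biased permutation, and the permutation which matches the
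two. We give a short pathwise proof of their theorem. All samples are built
from one marked Poisson process, as in LePage--Woodroofe--Zinn
[\textit{Ann. Probab.} \textbf{9} (1981) 624--632]. A lower bound on the
quantile function then reduces the problem to ranking finitely many convergent
sequences. The convergence is almost sure, and each entry of the permutation is
eventually equal to its limit. The argument extends to distributions that vary
regularly at zero with positive index.

\medskip\noindent
\textit{Keywords:} coupling; order statistics; Poisson scatter; quantile
function; size-biased permutation
\end{abstract}

\section{Introduction}

Take positive numbers $x(1),\ldots,x(n)$, and draw their indices
$\sigma_1,\ldots,\sigma_n$ without replacement according to the rule
\begin{equation}\label{eq:sbp}
\PP(\sigma_k=i\mid\sigma_1,\ldots,\sigma_{k-1})
=\frac{x(i)}{\sum_{j\notin\{\sigma_1,\ldots,\sigma_{k-1}\}}x(j)},
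\qquad i\notin\{\sigma_1,\ldots,\sigma_{k-1}\}.
\end{equation}
The list $(x(\sigma_1),\ldots,x(\sigma_n))$ is the \emph{size-biased
permutation} of $x$. When $x$ is random, the rule is applied given $x$.

Gordon \cite{gordon} studied this sampling scheme by attaching an exponential
clock to each term. Perman, Pitman and Yor \cite{ppy} used such clocks for the
jumps of a subordinator, where sizes and clocks together form a Poisson scatter
in the plane. The law of $\sigma$ is also called the Luce model. For a fixed
sequence of weights, Chatterjee, Diaconis and Kim \cite{cdk} determined when
the last few indices converge in law, and Gnedin \cite{gnedin} classified the
infinite orders that the clocks can produce.

Pitman and Tran \cite{pt} considered $n$ independent and identically
distributed (i.i.d.) terms, with a distribution $F$ on $(0,\infty)$. Their main
result, Theorem~25, assumes that for some $a,\lambda>0$,
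\begin{equation}\label{eq:F}
F(x)\sim\frac{\lambda^ax^a}{\Gamma(a+1)}\qquad\text{as }x\to0.
\end{equation}
It says that in the limit, the smallest terms and the last terms drawn are
obtained by ranking a single Poisson scatter along its two axes. Their proof
goes through Laplace transforms, Karamata's Tauberian theorem and an exact
representation for gamma samples.

This paper proves that result, restated as Theorem~\ref{thm:main}, without any
of these tools. We use the method of LePage, Woodroofe and Zinn \cite{lwz} to
place all sample sizes on one probability space. There the rescaled sample
equals its limit multiplied by correction factors which tend to $1$ and are
bounded away from $0$. These two properties give all the assertions of the
theorem at once. The only limit theorem needed is the strong law of large
numbers.

\subsection{Organization}
Section~\ref{sec:construct} constructs the samples and the limiting scatter.
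Section~\ref{sec:ranks} contains a deterministic lemma on ranks, and
Section~\ref{sec:main} proves the theorem. An extension follows in
Section~\ref{sec:rv}, and a comparison with earlier arguments in
Section~\ref{sec:history}.

\subsection{Notation}
As in \cite{pt}, $X_n^\uparrow(1)\le\cdots\le X_n^\uparrow(n)$ are the order
statistics of a sample of size $n$ from $F$, and $X_n^{\rev}[k]$ is the $k$th
term from the end of its size-biased permutation. Put
\[
c=\Gamma(a+1),\qquad \Psi(s)=(cs)^{1/a}/\lambda .
\]
The quantile function $Q(u)=\inf\{x:F(x)\ge u\}$, $0<u<1$, is positive and
non-decreasing, and
\begin{equation}\label{eq:Q}
Q(u)\le x\quad\Longleftrightarrow\quad u\le F(x).
\end{equation}
A Poisson scatter is a Poisson point process on $(0,\infty)^2$. We abbreviate
finite dimensional distributions to f.d.d.

\section{Size-biased permutation from Poisson arrival times}
\label{sec:construct}

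Let $S_1<S_2<\cdots$ be the arrival times of a rate one Poisson process. Let
$\eps_1,\eps_2,\ldots$ be i.i.d.\ standard exponentials, independent of these
times. For $1\le j\le n$, set
\begin{equation}\label{eq:sample}
X_n^\uparrow(j)=Q(S_j/S_{n+1}).
\end{equation}
Let $J_n=(J_{n1},\ldots,J_{nn})$ list the indices $j\le n$ in increasing order
of $X_n^\uparrow(j)/\eps_j$, and set
\begin{equation}\label{eq:Jn}
X_n^{\rev}[k]=X_n^\uparrow(J_{nk}).
\end{equation}
This notation is justified by two classical representations; see \cite{lwz} for
the first and \cite{gordon} for the second. We include the proofs.

\begin{prop}\label{prop:law}
The sequence \eqref{eq:sample} has the law of the order statistics of $n$
i.i.d.\ variables from $F$. Given this sequence, \eqref{eq:Jn} is its
size-biased permutation read backwards.
\end{prop}

\begin{proof}
The vector $(S_1,\ldots,S_{n+1})$ has density $\e^{-s_{n+1}}$ on
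$\{0<s_1<\cdots<s_{n+1}\}$. Thus, given $S_{n+1}$, the ratios $S_j/S_{n+1}$,
$j\le n$, are uniform order statistics. By \eqref{eq:Q}, the non-decreasing map
$Q$ sends the uniform distribution to $F$. This proves the first claim.

Given the $S_j$, the clocks $\eps_j/X_n^\uparrow(j)$ are independent
exponentials with rates $X_n^\uparrow(j)$. Each is the first to ring with
probability proportional to its rate, and by lack of memory the others then
start afresh. So they ring in the order \eqref{eq:sbp}. Taking reciprocals
reverses this order.
\end{proof}

The limit is built from the same variables. We use the marking theorem
(\cite{kingman}, Section~5.2): if the points of a rate one Poisson process
receive conditionally independent marks, the mark at $s$ having law
$p(s,\dd t)$, then the pairs form a Poisson process with intensity
$\dd s\,p(s,\dd t)$. The marks below appear in \cite{pt}, after the proof of
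Theorem~25.

\begin{lem}\label{lem:scatter}
Let $T_j=cS_j\eps_j^{-a}$. The points $(S_j,T_j)$ form a Poisson scatter with
intensity
\begin{equation}\label{eq:mu}
\mu(\dd s\,\dd t)=\frac1a\,(cs/t)^{1/a}\exp\{-(cs/t)^{1/a}\}\,
\dd s\,\frac{\dd t}{t}.
\end{equation}
Almost surely, the $T_j$ are distinct and $T_j\to\infty$.
\end{lem}

\begin{proof}
We have $\PP(cs\eps_1^{-a}\le t)=\exp\{-(cs/t)^{1/a}\}$. Differentiating in $t$
gives \eqref{eq:mu}. The marks are distinct because they are conditionally
independent with continuous laws. They tend to infinity because, for every
$t>0$,
\[
\E\,\#\{j:T_j\le t\}=\int_0^\infty\PP(s\le t\eps_1^a/c)\,\dd s
=t\,\E(\eps_1^a)/c=t<\infty.\qedhere
\]
\end{proof}

\section{Almost sure coupling of the last picks and order statistics}

\subsection{Stability of ranks}\label{sec:ranks}
Termwise convergence of an array does not control the positions of its smallest
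entries, since small entries may occur further and further along the rows. A
common lower bound prevents this.

\begin{lem}\label{lem:ranks}
Let $(t_{nj},1\le j\le n)$ be real numbers such that $t_{nj}\to t_j$ as
$n\to\infty$, where the $t_j$ are distinct. Suppose $t_{nj}\ge b_j$ for all
$n\ge j$, where $b_j\to\infty$. Then for each $k$ and all large $n$, the $k$
smallest terms of $(t_{n1},\ldots,t_{nn})$ have the same indices, in the same
order, as the $k$ smallest terms of $(t_1,t_2,\ldots)$.
\end{lem}

\begin{proof}
Since $t_j\ge b_j\to\infty$, the limits can be ranked as
$t_{j_1}<t_{j_2}<\cdots$. Fix $M>t_{j_k}$. The set $A=\{j:b_j\le M\}$ is finite
and contains $j_1,\ldots,j_k$. For large $n$, the terms $(t_{nj},j\in A)$ are
therefore in the same order as their limits, and $t_{nj_k}<M$. Every term with
index outside $A$ exceeds $M$.
\end{proof}

\subsection{The limit theorem}\label{sec:main}

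\begin{thm}[Pitman--Tran \cite{pt}, Theorem~25]\label{thm:main}
Assume \eqref{eq:F}. Let $(S_j,T_j)$, $j\ge1$, be the points of a Poisson
scatter with intensity \eqref{eq:mu}, labelled so that $S_1<S_2<\cdots$. Define
a permutation $J$ of $\{1,2,\ldots\}$ and sequences $\xi,\xi^*$ by
\[
T_{J_1}<T_{J_2}<\cdots,\qquad \xi(j)=\Psi(S_j),\qquad \xi^*(k)=\xi(J_k).
\]
Let $(J_{nk},1\le k\le n)$ be a permutation with
$X_n^{\rev}[k]=X_n^\uparrow(J_{nk})$. Then as $n\to\infty$,
\begin{equation}\label{eq:limit}
\bigl(n^{1/a}X_n^\uparrow(k),\ n^{1/a}X_n^{\rev}[k],\ J_{nk}\bigr)_{k\ge1}
\ \xrightarrow{\ f.d.d.\ }\
\bigl(\xi(k),\ \xi^*(k),\ J_k\bigr)_{k\ge1}.
\end{equation}
\end{thm}

We prove more: \emph{in the construction of Section~\ref{sec:construct}, every
coordinate in \eqref{eq:limit} converges almost surely}. The idea is visible
when $F(x)=x^a$ on $(0,1)$. In that case \eqref{eq:sample} is a multiple of
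$(\xi(1),\ldots,\xi(n))$, so $(J_{n1},\ldots,J_{nn})$ is exactly $J$ with the
entries larger than $n$ deleted. A general $F$ differs from this case by the
factor $h$ below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:law} and Lemma~\ref{lem:scatter}, we may use the
variables of Section~\ref{sec:construct}. Let $h(u)=Q(u)/\Psi(u)$ for $0<u<1$.
We claim that
\begin{equation}\label{eq:h}
\lim_{u\to0}h(u)=1\qquad\text{and}\qquad \delta:=\inf_{0<u<1}h(u)>0.
\end{equation}
By \eqref{eq:Q}, $h(u)\le\theta$ if and only if $u\le F(\theta\Psi(u))$, and by
\eqref{eq:F}, $F(\theta\Psi(u))\sim\theta^au$. So for small $u$ these
inequalities hold if $\theta>1$, and fail if $0<\theta<1$. This gives the
limit. In particular $h\ge1/2$ on some interval $(0,u_0)$, while
$h\ge Q(u_0)/\Psi(1)>0$ on $[u_0,1)$ by monotonicity of $Q$ and $\Psi$. Thus
\eqref{eq:h} holds.

Since $\Psi$ is a multiple of $s^{1/a}$, the definition \eqref{eq:sample} reads
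\begin{equation}\label{eq:key}
S_{n+1}^{1/a}\,X_n^\uparrow(j)=\xi(j)\,h(S_j/S_{n+1}).
\end{equation}
Fix an outcome for which $S_{n+1}/n\to1$ and the $T_j$ are distinct and tend to
infinity. Almost every outcome qualifies, by the strong law and
Lemma~\ref{lem:scatter}. From \eqref{eq:h} and \eqref{eq:key},
\[
n^{1/a}X_n^\uparrow(j)\to\xi(j)\qquad\text{for every }j.
\]
Now divide \eqref{eq:key} by $\eps_j$. We see that $J_{n1},\ldots,J_{nn}$ list
the indices in increasing order of
\[
t_{nj}=t_j\,h(S_j/S_{n+1}),\qquad\text{where }
t_j=\xi(j)/\eps_j=T_j^{1/a}/\lambda .
\]
By \eqref{eq:h}, $t_{nj}\to t_j$ and $t_{nj}\ge\delta t_j$.
Lemma~\ref{lem:ranks} with $b_j=\delta t_j$ shows that for each $k$, we have
$J_{nk}=J_k$ for all large $n$. For such $n$,
\[
n^{1/a}X_n^{\rev}[k]=n^{1/a}X_n^\uparrow(J_k)\to\xi(J_k)=\xi^*(k).
\]
Finally, $\xi$ is strictly increasing, so for large $n$ the value
$X_n^\uparrow(J_k)$ occurs only once in the sample. Thus, even if $F$ has
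atoms, any choice of permutations satisfying \eqref{eq:Jn} has the same limit.
Almost sure convergence of all coordinates implies the joint convergence
\eqref{eq:limit}.
\end{proof}

\begin{rem}
In \cite{pt}, our $S_j,T_j,S_{J_k},T_{J_k}$ are written
$S^\uparrow(j),T(j),S(k),T^\uparrow(k)$. We have corrected two misprints in the
statement there. First, the arrow on $X_n^\uparrow$ is omitted in the
definition of $J_{nk}$. An index into the unsorted sample would be uniform on
$\{1,\ldots,n\}$, and could not converge. Second, the intensity is printed with
$\dd t$ in place of $\dd t/t$. That measure has $s$-marginal
$cs\,\E(\eps_1^{-a})\,\dd s$, which is never Lebesgue measure and is not even
locally finite when $a\ge1$. The discussion after the proof in \cite{pt} states
that both marginals are Lebesgue measure, and gives the marks of
Lemma~\ref{lem:scatter}. So \eqref{eq:mu} is the intended measure.
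\end{rem}

The gamma variables on which the proof in \cite{pt} rests can now be recovered
by a change of variable. They are the exponentials attached to the last picks.

\begin{cor}[Pitman--Tran \cite{pt}]
We have $\xi^*(k)=T_{J_k}^{1/a}\gamma_k/\lambda$, where the $T_{J_k}$ are the
arrival times of a rate one Poisson process, and the $\gamma_k=\eps_{J_k}$ are
i.i.d.\ with the gamma density $r^a\e^{-r}/c$, independent of these times.
\end{cor}

\begin{proof}
The identity is the definition of $T_j$. The Poisson scatter $(S_j,\eps_j)$ has
intensity $\e^{-r}\,\dd s\,\dd r$. Substituting $s=tr^a/c$ shows that
$(T_j,\eps_j)$ is a Poisson scatter with intensity
$\dd t\,(r^a\e^{-r}/c)\,\dd r$. By the marking theorem, it has the law of a
rate one Poisson process with i.i.d.\ gamma marks.
\end{proof}

\subsection{Regular variation at zero}\label{sec:rv}
The bound $b_j$ in Lemma~\ref{lem:ranks} may grow much more slowly than $t_j$.
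This allows us to weaken \eqref{eq:F}.

\begin{prop}
Suppose $F(x)>0$ for all $x>0$, and that for some $a>0$ and every $\theta>0$,
$F(\theta x)/F(x)\to\theta^a$ as $x\to0$. In the construction of
Section~\ref{sec:construct}, almost surely, for every $k$,
\[
\biggl(\frac{X_n^\uparrow(k)}{Q(1/n)},\ \frac{X_n^{\rev}[k]}{Q(1/n)},\
J_{nk}\biggr)\to\bigl(S_k^{1/a},\ S_{J_k}^{1/a},\ J_k\bigr).
\]
\end{prop}

\begin{proof}
By the inversion and uniform convergence theorems for regularly varying
functions (\cite{bgt}, Theorems~1.5.12 and 1.5.2), $Q(su)/Q(u)\to s^{1/a}$ as
$u\to0$, locally uniformly in $s>0$. With $u=1/n$ and $s=nS_k/S_{n+1}$, this
gives the first coordinate.

In place of \eqref{eq:h} we use a bound of Potter's type. Put $\beta=1/(2a)$,
and choose $\eta\in(0,1/2)$ with $Q(2u)\ge2^\beta Q(u)$ for all $u\le\eta$.
Given $0<u\le v<1$, let $m\ge0$ be the least integer with $2^mu>\eta v$. Then
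$2^mu\le v$, and $2^iu\le\eta$ for $0\le i<m$, so
\[
Q(v)\ge Q(2^mu)\ge2^{m\beta}Q(u)\ge(\eta v/u)^\beta Q(u).
\]
Hence the numbers $t_{nj}=X_n^\uparrow(j)/(\eps_jX_n^\uparrow(1))$ satisfy
\[
t_{nj}\to\bigl(T_j/(cS_1)\bigr)^{1/a},\qquad
t_{nj}\ge b_j:=\bigl(\eta S_j\eps_j^{-2a}/S_1\bigr)^\beta .
\]
Lemma~\ref{lem:scatter}, with $2a$ in place of $a$, shows that $b_j\to\infty$
almost surely. Lemma~\ref{lem:ranks} gives the third coordinate, and
\eqref{eq:Jn} then gives the second.
\end{proof}

\subsection{Historical notes and comparison of proofs}\label{sec:history}
Pitman and Tran \cite{pt} label the sample in the order of its clocks. This
changes the law of the sizes: a term whose clock rings at time $y$ has law
proportional to $x\e^{-xy}F(\dd x)$. To show that this law is asymptotically
gamma, they use Karamata's theorem, asymptotics for the derivative of the
Laplace transform, convergence of Laplace transforms, and uniform
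integrability. They then reduce to gamma samples, apply an exact representation
of the size-biased permutation in that case, quote the limit theorem for the
smallest order statistics, and pair the two limits. We label the sample by size
instead. The $\eps_j$ then remain i.i.d.\ whatever $F$ is, so there is no
conditional law to analyze. Nor is there a pairing to identify, because the
$j$th smallest term keeps the mark $\eps_j$ for every $n$.

Representing order statistics by sums of exponentials goes back at least to
R\'enyi \cite{renyi}. LePage, Woodroofe and Zinn \cite{lwz} used one sequence
of arrival times for all $n$ to prove convergence of sums to a stable law. Our
proof is an application of their method to ranks. Chatterjee, Diaconis and Kim
\cite{cdk}, Section~4, use one sequence of clocks for all $n$, with weights
that do not depend on $n$. Given the $S_j$, their setting includes the case
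$F(x)=x^a$ described above, and $J$ is the reverse of an infinite size-biased
order in the sense of Gnedin \cite{gnedin}. What we add is that \eqref{eq:h}
and \eqref{eq:key} suffice to pass from this case to every $F$ satisfying
\eqref{eq:F}.

There is also a general theory of random vectors ranked by a homogeneous
function of their coordinates, due to Scheffler and Stoev \cite{ss}. It rests
on regular variation on cones, which is verified for products by a version of
Breiman's lemma, on weak convergence of point processes, and on continuity of
the ranking map. Lemma~\ref{lem:ranks} is an elementary counterpart of the last
step, and the coupling makes the others unnecessary.

\section{Summary}
One Poisson process with exponential marks carries an i.i.d.\ sample of each
size, its size-biased permutation, and the limiting scatter of Pitman and Tran.
On this space, a lower bound on the quantile function confines the last $k$
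picks to a finite set of ranks that does not depend on $n$. Their theorem
follows, with almost sure convergence, because finitely many sequences with
distinct limits are eventually ordered as their limits are.

\begin{thebibliography}{10}

\bibitem{bgt}
Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987).
\textit{Regular Variation}. Cambridge: Cambridge Univ. Press.

\bibitem{cdk}
Chatterjee, S., Diaconis, P. and Kim, G.B. (2024).
Enumerative theory for the Tsetlin library.
\textit{J. Algebra} \textbf{655} 139--162. arXiv:2306.16521.

\bibitem{gnedin}
Gnedin, A. (2023). Infinite size-biased orders. arXiv:2309.15799.

\bibitem{gordon}
Gordon, L. (1983). Successive sampling in large finite populations.
\textit{Ann. Statist.} \textbf{11} 702--706.

\bibitem{kingman}
Kingman, J.F.C. (1993). \textit{Poisson Processes}. Oxford: Oxford Univ. Press.

\bibitem{lwz}
LePage, R., Woodroofe, M. and Zinn, J. (1981).
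Convergence to a stable distribution via order statistics.
\textit{Ann. Probab.} \textbf{9} 624--632.

\bibitem{ppy}
Perman, M., Pitman, J. and Yor, M. (1992).
Size-biased sampling of Poisson point processes and excursions.
\textit{Probab. Theory Related Fields} \textbf{92} 21--39.

\bibitem{pt}
Pitman, J. and Tran, N.M. (2015).
Size-biased permutation of a finite sequence with independent and identically
distributed terms. \textit{Bernoulli} \textbf{21} 2484--2512. arXiv:1210.7856.

\bibitem{renyi}
R\'enyi, A. (1953). On the theory of order statistics.
\textit{Acta Math. Acad. Sci. Hungar.} \textbf{4} 191--231.

\bibitem{ss}
Scheffler, H.-P. and Stoev, S. (2014).
Implicit extremes and implicit max-stable laws. arXiv:1411.4688.

\end{thebibliography}
\end{document}
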